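\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SB}{\Sigma_{\mathrm{B}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\GndTh}{\mathrm{GndTh}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\sgi}{\mathrm{sgi}}
\newcommand{\abstr}{\mathrm{abstr}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\tge}{\trianglerighteq}
\newcommand{\tle}{\trianglelefteq}

\begin{document}

\title{Hierarchic Superposition Is\\ as Complete as Possible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hierarchic Superposition Is as Complete as Possible}
\institute{}
\maketitle

\begin{abstract}
First-order provers with built-in arithmetic can be refutationally complete only on fragments. Baumgartner and Waldmann proved that hierarchic superposition is complete over the integers and the rationals if variables are compared only by order literals with one-sided offsets, and free functions into the number sort have only ground arguments. We determine all extensions of this fragment by linear literals on which the calculus stays complete. They fall into three families; for every other extension, unsatisfiability is $\Pi^0_2$-complete. Over the rationals we also remove the restriction on free functions. With a fixed finite set of axioms, the calculus is complete for three smaller families without any sufficient completeness assumption, and all other extensions are $\Pi^1_1$-complete. More generally, over any background structure with a decidable theory, hierarchic superposition is complete for a set of permitted background literals as soon as some calculus is.
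\end{abstract}

\section{Introduction}

Verification conditions typically mix arithmetic with free function symbols and quantified axioms. No prover is complete for all such formulas, so one would like to know for which inputs a refutation is guaranteed. The hierarchic superposition calculus of Bachmair, Ganzinger, and Waldmann~\cite{BGW}, in the revised form due to Baumgartner and Waldmann~\cite{BW}, gives this guarantee under two assumptions: the clause set is (locally) sufficiently complete, and the background specification is compact. The second assumption fails for $\ZZ$ and $\QQ$ as soon as there is a symbolic constant, or \emph{parameter}, $\alpha$. The set $\{\,n<\alpha \mid n\in\NN\,\}$ is then unsatisfiable, although its finite subsets are satisfiable.

In~\cite[Sect.~11]{BW}, following~\cite{BW13}, completeness is recovered for one fragment of linear arithmetic. There, a term of the number sort must be ground, or a variable, or a sum $\zeta+k$ in a positive literal $s<\zeta+k$, with a variable $\zeta$ and a number $k\ge0$. The proof follows the shape of the clauses through the derivation. It therefore needs a modified abstraction rule and restricts simplification.

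A small example shows that enlarging this fragment is delicate. Consider
\[
\op P(0),\quad
\neg\op P(X)\lor X{+}Y>1\lor\op Q(Y),\quad
\neg\op Q(Y)\lor Y{+}Z<0\lor\op P(Z),\quad
\neg\op P(\alpha).
\]
These clauses entail $\alpha<-1$, $\alpha<-2$, and so on. They are unsatisfiable, but the calculus cannot refute them. Nevertheless, either of the two arithmetic literals can be added to the fragment of~\cite{BW} without losing completeness, and both can be added if $1$ is changed to $0$.

We give an exact classification. It is best stated in terms of \emph{guards}, the complements of the background literals in a clause. The guards of~\cite{BW} are the \emph{gap guards} $x-y\ge k$ and $x-y>k$ with $k\ge0$. To these one may add all linear disequations, all congruences, all linear guards with one variable, and any one of the following families of strict or non-strict inequalities:
\begin{itemize}
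\item all $b_1x_1+\dots+b_nx_n\ge t$ with positive $b_i$ and ground $t$;
\item all $b_1x_1+\dots+b_nx_n\le t$ with positive $b_i$ and ground $t$;
\item all $x+y\ge c+k$ and $x+y\le c-k$ with $k\ge0$, for one fixed ground $c$.
\end{itemize}
An equation counts as two inequalities. We call such sets of guards \emph{tame}, and \emph{strongly tame} if they remain tame when disequations are replaced by equations. For every set of linear guards that includes the order relations, Thms.~\ref{thm:linear} and~\ref{thm:free} settle the completeness of the calculus and, where it fails, the complexity of unsatisfiability:
\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}l}
 & admissible clause sets & arbitrary free functions\\\hline
$\ZZ$ & complete iff tame, & always $\Pi^1_1$-complete\\
 & otherwise $\Pi^0_2$-complete & \\[0.5ex]
$\QQ$ & complete iff tame, & complete iff strongly tame,\\
 & otherwise $\Pi^0_2$-complete & otherwise $\Pi^1_1$-complete\\\hline
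\end{tabular}
\end{center}
Admissibility (Def.~\ref{def:adm}) is a form of local sufficient completeness. It covers the fragment of~\cite{BW}, and it permits non-ground terms such as $\op{head}(l)$. In the lower right entry, a fixed finite set of axioms is added to the input. Both assumptions of the general completeness theorem disappear there, and literals such as $\op f(x)+2\op g(x,y)<\alpha$ or $\op f(\op f(x))\le\op f(x)+1$ may be used freely. None of the results needs a modified abstraction rule or a restriction to ``suitable'' simplifications.

For other background structures we prove that the calculus is optimal (Thm.~\ref{thm:optimal}): if it is incomplete for some set of guards, then so is every sound and effective calculus.

\paragraph{Related Work.}
The calculus and its model construction are taken from~\cite{BGW,BW}, and local sufficient completeness is due to Kruglov~\cite{Kruglov}. Several of our guard classes are known from constraint databases, where they ensure that Datalog programs can be evaluated in closed form. Revesz treated gap constraints~\cite{Revesz93}, and also positive linear constraints with upper bounds and their duals~\cite{Revesz98}. Toman and Chomicki~\cite{TC} combined gap constraints with congruences. Those results concern function-free Horn clauses.

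Without a restriction on the guards, arithmetic with free predicates is $\Pi^1_1$-complete, as shown by Halpern~\cite{Halpern} and sharpened by Horbach, Voigt, and Weidenbach~\cite{HVW}. Superposition calculi with built-in rational arithmetic are complete under strong restrictions on the input~\cite{KV} or relative to an axiomatization~\cite{ALASCA}. Our results refer to the standard model. The optimality proof adapts Lindstr\"om's idea of describing a back-and-forth system by a first-order sentence~\cite{Lindstrom}.

\section{Derivations, Guards, and Clauses}

We use the many-sorted framework of~\cite{BW} and write BG and FG for ``background'' and ``foreground''. Fix a one-sorted structure $\cA$ over a recursive signature such that every element is named by a constant (a domain element) and the first-order theory $\Th(\cA)$ is decidable. The BG signature $\SB$ consists of the symbols of $\cA$ and a countably infinite set of parameters. The class $\cB$ of \emph{standard models} consists, up to isomorphism, of the expansions of $\cA$ by arbitrary parameter values. A \emph{theory model} is a countable $\SB$-interpretation that satisfies $\Th(\cA)$.

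The countable signature $\Sigma\supseteq\SB$ adds FG sorts, operators, and predicates. We suppress the encoding of predicates as functions, so the only BG sort is that of $\cA$. Terms over $\SB$ are BG terms, and all others are FG terms. A clause set is \emph{$\cB$-satisfiable} if it has a model whose $\SB$-reduct lies in $\cB$. As clauses are universal, such a model can always be taken to be term-generated.

A BG-sorted variable is either \emph{ordinary} or an \emph{abstraction variable}. The set $\sgi(N)$ consists of the ground instances of $N$ in which abstraction variables are replaced by BG terms. We write $\GndTh(\cB)$ for the set of ground BG formulas true throughout $\cB$. For a term-generated $\SB$-interpretation $I$, $\Diag(I)$ is the set of ground BG literals true in $I$; it is equivalent to the set $\mathrm E_I\cup\mathrm D_I$ of~\cite{BW}.

A ground instance is \emph{smooth} if the substituted terms have no BG-sorted FG subterms. A set $N$ is \emph{locally sufficiently complete} if, for every $I\in\cB$ and every model $J$ of $\sgi(N)\cup\Diag(I)$, each BG-sorted FG term in a smooth instance of $N$ equals a ground BG term in $J$. Instances that follow from smaller smooth instances and smaller clauses of $\mathrm E_I\cup\mathrm D_I$ are exempt from this requirement.

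``The calculus'' is the sound inference system $\mathrm{HSP}_{\mathrm{Base}}$ with the redundancy criterion of~\cite[Sect.~6]{BW}. Its rule $\op{Close}$ derives $\Box$ from any finite $\cB$-unsatisfiable set of BG clauses, and such an inference is redundant only if $\Box$ is present. Apart from $\op{Close}$, inferences and redundancy depend on $\cB$ only through $\GndTh(\cB)$.

A \emph{derivation for $N$} is a sequence $N_0,N_1,\dots$ of $\cB$-equisatisfiable, weakly abstracted clause sets in which only redundant clauses are deleted and $\sgi(N_0)$ is equivalent to $\sgi(N)$. The usual choice is $N_0=\abstr(N)$. Arbitrary $\op{Simp}$ and $\op{Define}$ steps are allowed. We adopt one convention: \emph{infinitely many parameters do not occur in the derivation}. The calculus \emph{refutes} $N$ if every fair derivation for $N$ generates $\Box$. We use the following results from Sects.~7 and~8 of~\cite{BW}. They hold for every isomorphism-closed class $\cB$ of term-generated $\SB$-interpretations.

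\begin{theorem}[Baumgartner and Waldmann]\label{thm:bw}
\begin{enumerate}[\rm(i)]
\item The limit $N_\infty$ of a fair derivation is saturated, and $\sgi(N_\infty)\cup\GndTh(\cB)$ entails $\sgi(N_0)$.
\item If $N$ is weakly abstracted and saturated, $\Box\notin N$, and $I\in\cB$ satisfies the BG clauses in $\sgi(N)$, then $\sgi(N)\cup\Diag(I)$ has a model.
\item If $N$ is locally sufficiently complete and $\sgi(N)\cup\Diag(I)$ has a model for some $I\in\cB$, then $N$ is $\cB$-satisfiable.
\end{enumerate}
\end{theorem}

A \emph{guard} is a BG literal $\delta(x_1,\dots,x_k)$, $k\ge0$, possibly with parameters. It is \emph{flat} if it is a possibly negated predicate applied to variables, such as $x<y$. Throughout, $\Gamma$ is a decidable set of guards, closed under renaming of variables. A term is \emph{plain} if it is built by FG operators from variables and ground BG terms.

\begin{definition}[$\Gamma$-set]\label{def:gamma}
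A \emph{$\Gamma$-set} is a finite set of clauses in which every literal is
\begin{enumerate}[\rm(i)]
\item a possibly negated equation or FG predicate with plain arguments, or
\item a ground BG literal, or
\item the complement of $\delta(u_1,\dots,u_k)$, where $\delta\in\Gamma$ and the $u_i$ are plain.\qed
\end{enumerate}
\end{definition}

An atom such as $\op P(x+1)$ is expressed by $\op P(y)$ and the guard $y\approx x+1$.

\begin{definition}[Admissible set]\label{def:adm}
A $\Gamma$-set is \emph{admissible} if some (possibly none) of its ordinary BG variables can be redeclared as abstraction variables so that the result is locally sufficiently complete, and all arguments $u_i$ of non-flat guards are abstraction variables or ground BG terms.\qed
\end{definition}

The redeclaration is used only in proofs; the calculus runs on the original set. A \emph{definition} is a ground unit clause $\op f(t_1,\dots,t_n)\approx\alpha$.

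\begin{lemma}\label{lem:defs}
A $\Gamma$-set is admissible if BG-sorted FG operators occur in it only at the top of left-hand sides of definitions.
\end{lemma}
\begin{proof}
Redeclare all BG variables. The only BG-sorted FG terms in smooth instances are the left-hand sides of definitions, and these equal parameters in every model.\qed
\end{proof}

In~\cite{BW}, ground BG-sorted FG terms are replaced, innermost first, by new parameters with definitions (the reckless $\op{Define}$ rule). After this preprocessing, Lemma~\ref{lem:defs} applies to their arithmetic fragment.

For the lower bounds we use the following fact~\cite{Lloyd}. For each recursively enumerable (r.e.) relation on $\NN$ one can compute a finite set of definite clauses, over a FG sort $\mathit{nat}$ with zero $\op o$ and successor $\op s$, that defines the relation in its least Herbrand model. We call this set a \emph{program} for the relation.

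\section{Weak Models}

We first show that an unsuccessful derivation always yields a model in a weaker sense. After that, the derivation plays no further role.

\begin{definition}[Weak model]
A \emph{weak model} of $N$ is a pair $(J,M)$, where $J$ is a countable $\Sigma$-interpretation, $M$ is a theory model that is a substructure of the $\SB$-reduct of $J$, and $J$ satisfies the clauses of $N$ under all assignments that map the abstraction variables into $M$. It is \emph{junk-free} if $M$ is the whole reduct.\qed
\end{definition}

\begin{lemma}\label{lem:weak}
If the calculus does not refute a (possibly infinite) clause set $N$, then $N$ has a weak model.
\end{lemma}
\begin{proof}
Let $N_\infty$ be the limit of a fair derivation for $N$ that does not generate $\Box$. It is saturated, so $\op{Close}$ does not apply, and every finite set of its BG clauses is $\cB$-satisfiable. By first-order compactness, all its BG clauses hold in some theory model $M$. Reinterpret the unused parameters so that they enumerate $M$. Then $M$ is term-generated. It satisfies $\GndTh(\cB)$, since quantifying the parameters of such a formula universally gives a sentence of $\Th(\cA)$.

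Add $M$ and its isomorphic copies to $\cB$, obtaining $\cB'$. Then $\GndTh(\cB')=\GndTh(\cB)$ and there are no new $\op{Close}$ inferences. So $N_\infty$ is also saturated with respect to $\cB'$. By Thm.~\ref{thm:bw}(ii), $\sgi(N_\infty)\cup\Diag(M)$ has a term-generated model $J$. By Thm.~\ref{thm:bw}(i), $J$ satisfies $\sgi(N)$. The values of the ground BG terms in $J$ form a copy of $M$, so we have a weak model.\qed
\end{proof}

Junk can be removed by axioms. Fix a recursive set $\Ax$ of parameter-free clauses with ordinary variables, whose FG operators occur nowhere else, such that $\cA$ expands to a model of $\Ax$ and $\Ax\cup\GndTh(\cB)$ entails $\Th(\cA)$. A clause form of $\Th(\cA)$ will always do. Let $N^{\Ax}$ be the union of $\Ax$ and $N$, with all variables made ordinary. It is $\cB$-satisfiable if and only if $N$ is.

\begin{corollary}\label{cor:ax}
If the calculus does not refute $N^{\Ax}$, then $N$ has a junk-free weak model.
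\end{corollary}
\begin{proof}
If $(J,M)$ is a weak model of $N^{\Ax}$, then $J$ satisfies $N\cup\Ax\cup\GndTh(\cB)$ under all assignments. So its $\SB$-reduct is itself a theory model.\qed
\end{proof}

To return to a standard model we use homomorphisms. For a set $\Delta$ of guards, a \emph{$\Delta$-homomorphism} from $I$ to $J$ is a map $h$ between the BG carriers such that $I\models\delta(\bar a)$ implies $J\models\delta(h(\bar a))$ for all $\delta\in\Delta$. Each side uses its own parameter values. Partial $\Delta$-homomorphisms are defined likewise. For a $\Gamma$-set $N$, the finite set $\Delta_N$ consists of the guards from $\Gamma$ used in $N$, the complements of the ground BG literals of $N$, the guards $x\approx t$ for the ground BG terms $t$ in $N$, and $x\not\approx y$. The next lemma is a variant of the easy direction of Lyndon's preservation theorem~\cite{Lyndon}.

\begin{lemma}\label{lem:pull}
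Let $N$ be a $\Gamma$-set and $h$ a $\Delta_N$-homomorphism from some $I\in\cB$ to a $\Sigma$-interpretation $J$. Suppose that $J$ satisfies $N$ under all assignments that map the abstraction variables into the image of $h$. If $N$ is admissible or $h$ is surjective, then $N$ is $\cB$-satisfiable.
\end{lemma}
\begin{proof}
If $N$ is admissible, carry out the redeclaration; this only weakens the hypothesis on $J$. As $h$ preserves $x\not\approx y$, we can identify the carrier of $I$ with its image. Obtain $J'$ from $J$ by giving all BG symbols, including constants and parameters, their $I$-values on arguments from $I$. Since $h$ preserves the guards $x\approx t$, the ground BG terms of $N$ have the same values in $J$ and $J'$. Hence so do the plain terms of $N$.

Fix an assignment that maps the abstraction variables into $I$. Literals of kind (i) in Def.~\ref{def:gamma} have the same truth value in $J$ and $J'$. Any other literal is the complement of some $\delta(\bar u)$ with $\delta\in\Delta_N$. Suppose that $\delta(\bar u)$ holds in $J'$. If the values of $\bar u$ lie in $I$, then it holds in $I$ and hence in $J$. Otherwise $h$ is not surjective, so $N$ is admissible and $\delta$ is flat. Then the truth value of $\delta(\bar u)$ was not changed.

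Thus every literal that is true in $J$ is true in $J'$. If $h$ is surjective, $J'$ is a model of $N$ with reduct $I$. Otherwise $J'$ satisfies $\sgi(N)\cup\Diag(I)$, and Thm.~\ref{thm:bw}(iii) applies.\qed
\end{proof}

\section{Optimality of the Calculus}

A single clause set on which the calculus fails can be turned into a lower bound for the whole fragment.

\begin{lemma}\label{lem:hard}
Let $N$ be a $\cB$-unsatisfiable $\Gamma$-set with a weak model $(J,M)$. Suppose that {\rm(A)} $N$ is admissible, or {\rm(B)} the model is junk-free. Then $\cB$-unsatisfiability of $\Gamma$-sets is $\Pi^0_2$-hard. In case {\rm(A)} this holds already for $\Gamma$-sets without BG-sorted FG operators.
\end{lemma}
\begin{proof}
Let $W_e$ be the $e$th r.e.\ set. It is $\Pi^0_2$-complete to decide whether $W_e$ is infinite~\cite{Rogers}. We compute a $\Gamma$-set $N_e$ that is $\cB$-unsatisfiable exactly in that case.

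Take a fresh FG copy of every sort and symbol in $N$, including the BG ones, and write $\varphi'$ for the copy of a formula $\varphi$. Below, $X,Z$ range over the BG sort, $y,z$ over its copy, $u$ over $\mathit{nat}$, and $p,q$ over a new FG sort whose elements stand for partial maps. Let $\Delta=\Delta_N\cup\{x\approx y\}$, and let $\mathit{Ext}$ abbreviate
\[
\op{Lev}(q,\op s(u))\land\op{App}(q,X,y)\land
\forall Z\,\forall z\,(\op{App}(p,Z,z)\to\op{App}(q,Z,z)).
\]
The set $N_e$ is the Skolemized clause form of the following formulas:
\begin{enumerate}[(1)]
\item $\bigwedge_i\op{In}(y_i)\to C'$ for $C\in N$, where the $y_i$ are the copies of the abstraction variables of $C$;
\item $\op{App}(p,X,y)\to\op{In}(y)$;
\item $\delta(\bar X)\land\bigwedge_i\op{App}(p,X_i,y_i)\to\delta'(\bar y)$ for $\delta\in\Delta$;
\item $\exists p\,\op{Lev}(p,\op o)$, and a program for $\op{Act}=\{\,i\mid i<|W_e|\,\}$;
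\item $\op{Lev}(p,u)\land\op{Act}(u)\to\forall X\,\exists y\,\exists q\;\mathit{Ext}$;
\item in case (B) only, $\op{Lev}(p,u)\land\op{Act}(u)\to\forall y\,\exists X\,\exists q\;\mathit{Ext}$.
\end{enumerate}
This is a $\Gamma$-set, and only (6) produces a BG-sorted Skolem function.

Suppose that $|W_e|=n$ is finite. Regard $\SB$-interpretations as relational structures with one relation for each $\delta\in\Delta$. Up to equivalence there are finitely many sentences of quantifier rank at most $n$ in this vocabulary. The conjunction of those true in $M$ is a first-order condition on finitely many parameters. Since $M\models\Th(\cA)$, it also holds in some $I\in\cB$. By Fra\"iss\'e's theorem~\cite{EFT}, there are non-empty sets $F_0,\dots,F_n$ of finite partial isomorphisms from $I$ to $M$ such that every member of $F_i$, $i<n$, extends to a member of $F_{i+1}$ with any prescribed element in its domain, and to one with any prescribed element in its range. Interpret $\SB$ by $I$, the copied signature by $J$, $\op{In}$ by $M$, and the program by its least model. Let $\op{Lev}(p,i)$ mean $p\in F_i$, and let $\op{App}(p,a,b)$ mean $p(a)=b$. Then (1)--(6) hold.

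Suppose that $W_e$ is infinite and that $N_e$ has a countable model with reduct $I\in\cB$. Then $\op{Act}$ holds for all numerals. By (4) and (5) we can choose $p_0,p_1,\dots$ such that the relations $\op{App}(p_i,\cdot,\cdot)$ increase and their union $h$ is defined on all of $I$. In case (B) we alternate (5) with (6) to make $h$ surjective. By (2) and (3), $h$ is a function and a $\Delta_N$-homomorphism into the copied structure, with image inside $\op{In}$. By (1) and Lemma~\ref{lem:pull}, $N$ is $\cB$-satisfiable, a contradiction.\qed
\end{proof}

\begin{theorem}\label{thm:optimal}
For every $\cA$ and $\Gamma$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item Every admissible $\Gamma$-set that has a weak model is $\cB$-satisfiable.
\item The calculus refutes every $\cB$-unsatisfiable admissible $\Gamma$-set.
\item $\cB$-unsatisfiability of $\Gamma$-sets without BG-sorted FG operators is r.e.
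\end{enumerate}
If they fail, the problem in {\rm(c)} is $\Pi^0_2$-complete. The following are also equivalent:
\begin{enumerate}
\item[\rm(a$'$)] Every $\Gamma$-set that has a junk-free weak model is $\cB$-satisfiable.
\item[\rm(b$'$)] The calculus refutes $N^{\Ax}$ for every $\cB$-unsatisfiable $\Gamma$-set $N$.
\item[\rm(c$'$)] $\cB$-unsatisfiability of $\Gamma$-sets is r.e.
\end{enumerate}
\end{theorem}
\begin{proof}
In both groups, the first statement implies the second by Lemma~\ref{lem:weak} or Cor.~\ref{cor:ax}. The second implies the third because the calculus is sound and, for a computable term ordering, the derivable clauses can be enumerated. For (c) we also use Lemma~\ref{lem:defs}. If the first statement fails, the problem in the third is $\Pi^0_2$-hard by Lemma~\ref{lem:hard}, hence not r.e.

It remains to place the problem in (c) in $\Pi^0_2$. For a tuple $\bar a$ of values for the parameters of $N$, let $I_{\bar a}\in\cB$ give all other parameters one fixed value. By Thm.~\ref{thm:bw}(iii), $N$ is $\cB$-unsatisfiable if and only if, for every $\bar a$, some finite subset of the r.e.\ set $\sgi(N)\cup\Diag(I_{\bar a})$ is unsatisfiable.\qed
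\end{proof}

\section{Tame Linear Guards}

From now on, $\cA$ is $\DD\in\{\ZZ,\QQ\}$ with all numerals, $+$, $-$, $<$, $\le$, and, over $\ZZ$, predicates for divisibility by constants. The \emph{order guards} are $x<y$, $x\le y$, and their negations. An \emph{offset} is an expression $r_0+r_1\alpha_1+\dots+r_n\alpha_n$ with $r_i\in\DD$. It is a \emph{number} if $r_1=\dots=r_n=0$. The symbol $\tge$ stands for $\ge$ or, over $\QQ$, also for $>$; its converse is $\tle$.

A guard is \emph{linear} if it is equivalent in all standard models, and hence in all theory models, to one of
\[
\ell(\bar x)\tge t,\qquad \ell(\bar x)=t,\qquad \ell(\bar x)\ne t,\qquad
\ell(\bar x)\equiv_m t,\qquad \ell(\bar x)\not\equiv_m t.
\]
Here $t$ is an offset and $\ell$ is an integer linear form, which in the first two cases is zero or has coefficients with greatest common divisor $1$.\footnote{Every BG literal over $\QQ$, and every parameter-free one over $\ZZ$, is linear. Over $\ZZ$, a guard such as $2x+2y\ge\alpha$ is first rewritten to $x+y\ge\beta$, with ground clauses stating $\alpha\le2\beta\le\alpha+1$.} We identify a linear guard with this normal form and ignore variables with coefficient $0$.

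\begin{definition}[Tame set]
The \emph{inequalities of} a set $\Gamma$ of linear guards are its members $\ell\tge t$, together with $\ell\ge t$ and $-\ell\ge-t$ for each member $\ell=t$. A \emph{gap guard} is an inequality $x-y\tge k$ with a number $k\ge0$. An inequality is \emph{essential} if it has at least two variables and is not a gap guard. The set $\Gamma$ is \emph{tame} if one of the following holds for its essential inequalities:
\begin{enumerate}
\item[\rm(P)] They have only positive coefficients.
\item[\rm(N)] They have only negative coefficients.
\item[\rm(R)] Each has the form $x+y\tge s$ or $x+y\tle s'$, and for any two of these respective forms, $s-s'$ is a non-negative number.
\end{enumerate}
Over $\QQ$, $\Gamma$ is \emph{strongly tame} if replacing every disequation $\ell\ne t$ by $\ell=t$ gives a tame set.\qed
\end{definition}

Our aim is to map a standard model into a given theory model $M$ while preserving finitely many tame guards. Let $O$ be the convex hull of $\ZZ$ in $M$, and call the elements outside $O$ \emph{infinite}. Over $\ZZ$ we have $O=\ZZ$. Over $\QQ$, the set $O$ may contain irrational and infinitesimal elements, so we go from $\QQ$ to $O$ and then from $O$ to $M$. Both steps have the following form.

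Let $\DD\subseteq G\subseteq G'$ be $\DD$-submodules of $M$. Let $A\subseteq G'$ be finite with $0\in A=-A$, and let $L\ge1$ be an integer. The \emph{basic inequalities} are
\begin{itemize}
\item $x-y\tge k$ with $k\in\NN$, and
\item $\ell(\bar x)\tge a$ with $a\in A$, where $\ell$ is $-x$ or has non-negative integer coefficients with sum at most $L$.
\end{itemize}
Let $\pi$ be a $\DD$-linear map from the span of $G\cup A$ to $G$ that is the identity on $G$. A partial map $h$ from $G$ to $G'$ \emph{respects} a condition $\ell(\bar x)\bowtie a$ if $\ell(\bar x)\bowtie\pi(a)$ implies $\ell(h(\bar x))\bowtie a$. We call $(\pi,h)$ a \emph{lifting from $G$ to $G'$} if $h$ is total and respects all basic inequalities. For this it suffices that $h$ is strictly increasing and that
\begin{enumerate}
\item[(L1)] $h(\pi(a))=a$ for all $a\in A$,
\item[(L2)] $h(x+1)\ge h(x)+1$ for all $x\in G$,
\item[(L3)] $h$ respects $\sum_ib_ix_i\tge a$ for non-empty sums with $b_i\ge1$, $\sum_ib_i\le L$, $a\in A$.
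\end{enumerate}
Over $\QQ$ we will use Cantor's theorem that any two countable dense orders with distinct least and greatest elements are isomorphic.

\begin{lemma}\label{lem:inf}
For all $A\subseteq M$ and $L$ as above, the following hold.
\begin{enumerate}[\rm(i)]
\item There is a lifting from $O$ to $M$ with $\pi(h(x))=x$ for all $x\in O$. Over $\ZZ$, for any given $m\ge1$, we can also have $\pi(v)\equiv_m v$ throughout the domain of $\pi$.
\item Over $\QQ$, there is a lifting from $O$ to $M$ in which $h$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose $\pi$. The span of $O\cup A$ is finitely generated and torsion-free modulo $O$. So it equals $O\oplus W$, where $W$ has a finite basis and all its non-zero elements are infinite. Let $E$ be the set of $W$-components of the elements of $A$; then $0\in E=-E$. Choose $K\in\NN$ such that their $O$-components have absolute value less than $K-1$. Let $F$ be the set of sums of $L+1$ elements of $E$.

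There is a linear map $\pi_0\colon W\to\DD$ that is positive on the positive elements of $F$. Indeed, this is a finite system of linear inequalities for the images of the basis elements. The basis itself solves it in $M$, so it has a solution in $\DD$. A suitable large multiple $\pi$ of $\pi_0$ satisfies
\begin{equation}\label{eq:pi}
\pi(E)\subseteq\ZZ,\qquad \pi(w)>(L+1)K\quad\text{for all positive }w\in F.
\end{equation}
Over $\ZZ$ we take a large multiple of $m\pi_0$ and add the linear map that sends each basis element to its residue modulo $m$. This gives (\ref{eq:pi}) and $\pi(w)\equiv_m w$. Extend $\pi$ by the identity on $O$. For $w\in W$ put $\tilde w=w-\pi(w)$. The map $w\mapsto\tilde w$ is additive, takes values in $\ker\pi$, and sends positive elements to positive infinite ones.

Let $v=\max E$ and $n_0=\pi(v)+K$. For any sequence $\tilde v=\omega_0\le\omega_1\le\cdots$ in $M$, define for $n\in\ZZ$
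\[
\kappa_n=\begin{cases}
L\,\omega_{Ln}&\text{if }n>n_0,\\
\tilde w,\text{ for the least }w\in E\text{ with }n\le\pi(w)+K,&\text{if }-Ln_0\le n\le n_0,\\
-\omega_{-n}&\text{if }n<-Ln_0,
\end{cases}
\]
and put $h_0(x)=x+\kappa_{\lceil x\rceil}$. The sequence $(\kappa_n)$ is non-decreasing, so $h_0$ is strictly increasing and satisfies (L2). Let $a\in A$ have $W$-component $w_a$. By (\ref{eq:pi}), $\pi$ is increasing on $E$ with steps larger than $2K$. Hence
\begin{equation}\label{eq:anchor}
\kappa_n=\kappa_{n+1}=\tilde w_a=a-\pi(a)\qquad\text{for }n=\lceil\pi(a)\rceil,
\end{equation}
which gives (L1).

For (L3), let $\sum b_ix_i\tge\pi(a)$. It suffices to show $\sum b_i\kappa_{\lceil x_i\rceil}\ge\tilde w_a$. Let $n$ be the maximum of $n_0$ and all $\lceil x_i\rceil$. Since $\pi(a)\ge-n_0$, we have $b_ix_i\ge-n_0-(L-1)n$, and so $x_i\ge-Ln$ for every $i$.

Case 1: $n>n_0$. One of the $\kappa_{\lceil x_i\rceil}$ equals $L\omega_{Ln}$, and all are at least $-\omega_{Ln}$. So the sum is at least $\omega_{Ln}\ge\tilde v\ge\tilde w_a$.

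Case 2: $n=n_0$. Then $\kappa_{\lceil x_i\rceil}=\tilde w_i$ for some $w_i\in E$ with $x_i\le\pi(w_i)+K$. The element $w=\sum b_iw_i-w_a$ lies in $F$, and
\[
\pi(w)\ \ge\ \textstyle\sum b_ix_i-LK-\pi(a)-K\ \ge\ -(L+1)K.
\]
By (\ref{eq:pi}), $w$ is not negative. So $\tilde w\ge0$, as required.

For (i), take $\omega_j=\tilde v$ for all $j$ and $h=h_0$. Then all $\kappa_n$ lie in $\ker\pi$.

For (ii), the identity will do if $M=O$. Otherwise use countability to choose the $\omega_j$ cofinal in $M$ with infinite differences. Each jump $d_n=\kappa_{n+1}-\kappa_n$ is then zero or infinite. There is an order isomorphism $\theta_n\colon[0,1]\to[0,1+d_n]$ between intervals of $M$ with $s\le\theta_n(s)\le s+d_n$. For $d_n=0$ take the identity. Otherwise map $[0,\frac13]$ affinely onto $[0,1]$, map $[\frac23,1]$ affinely onto $[d_n,d_n+1]$, and use Cantor's theorem in between. Put
\[
h(n-1+s)=n-1+\kappa_n+\theta_n(s)\qquad(n\in\ZZ,\ 0\le s\le1).
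\]
The pieces agree at the integers and form an order isomorphism from $O$ onto $M$. For $x\in[n-1,n]$ we have $x+\kappa_n\le h(x)\le x+\kappa_{n+1}$. This gives (L2) and, by (\ref{eq:anchor}), (L1). It also gives $h\ge h_0$, so (L3) carries over from $h_0$.\qed
\end{proof}

\begin{lemma}\label{lem:fin}
Let $\DD=\QQ$. For all $A\subseteq O$ and $L$ there is a lifting $(\pi,h)$ from $\QQ$ to $O$ in which $h$ is bijective. Moreover, for the same $\pi$, every finite $T\subseteq\QQ$, and finitely many disequations $\ell(\bar x)\ne a$ with $a\in A$, some map $T\to O$ respects these disequations and all basic inequalities.
\end{lemma}
\begin{proof}
Let $S$ be the set of sums of $L+1$ elements of $A+\ZZ$. It is symmetric and a finite union of cosets of $\ZZ$. We choose $\pi$ so that it preserves the sign of every element of $S$. It suffices that $0<\pi(s)<1$ for the finitely many $s\in S$ with $0<s<1$. Take a basis of the span of $\QQ\cup A$ that contains $1$. Our conditions are linear inequalities for the images of the other basis elements. They are solvable in $M$ and therefore in $\QQ$.

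Now $\pi$ maps $A+\ZZ$ order-isomorphically onto the discrete set $\Lambda=\pi(A)+\ZZ$. Write $\lambda^*$ for the preimage of $\lambda\in\Lambda$. Let $\varepsilon^*$ and $\varepsilon\le1$ be the least positive elements of $S$ and $\pi(S)$, respectively. Put $\eta=\varepsilon^*/(L+2)$ and $\rho=\varepsilon/(2L)$. Let $\gamma$ be an order isomorphism from $[0,1]\subseteq\QQ$ onto $[0,\eta]\subseteq O$. For consecutive points $\lambda<\nu$ of $\Lambda$ define
\begin{align*}
h(\lambda+s)&=\lambda^*+L\,\gamma(2s/\rho)&&(0\le s\le\rho/2),\\
h(\nu-s)&=\nu^*-\gamma(s)&&(0\le s\le\nu-\lambda-\rho).
\end{align*}
Then $h(\lambda+\rho/2)=\lambda^*+L\eta<\nu^*-\eta\le h(\lambda+\rho)$, and we fill the remaining interval by Cantor's theorem. Making these choices periodically yields an order isomorphism $h\colon\QQ\to O$ with $h(x+1)=h(x)+1$ and $h(\lambda)=\lambda^*$. So (L1) and (L2) hold.

Write any $x\in\QQ$ as $\lambda+s$, where $\lambda\in\Lambda$ is least with $s\le\rho$. Then
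\begin{equation}\label{eq:local}
h(x)=\lambda^*-\gamma(-s)\ \text{ if }s\le0,\qquad
h(x)\ge\lambda^*+L\,\gamma(Ls)\ \text{ if }s>0.
\end{equation}
For (L3), let $\sum b_ix_i\tge\pi(a)$ with $x_i=\lambda_i+s_i$, and put $\sigma=\sum b_i\lambda_i^*-a\in S$. Then $\pi(\sigma)\tge-\sum b_is_i\ge-L\rho>-\varepsilon$, so $\sigma\ge0$. If $\sigma>0$, then $\sum b_ih(x_i)-a\ge\varepsilon^*-L\eta>0$. Now let $\sigma=0$, so that $\sum b_is_i\tge0$. If all $s_i$ vanish, then $\tge$ is $\ge$ and $\sum b_ih(x_i)=a$. Otherwise $\tau=\max s_i$ is positive and every $s_i$ is at least $-L\tau$. By (\ref{eq:local}),
\[
\textstyle\sum b_ih(x_i)-a\ \ge\ L\,\gamma(L\tau)-(L-1)\,\gamma(L\tau)\ >\ 0.
\]

For the last claim, put $h'(x)=h(x)+q_x\xi$ for $x\in T$. Here $q_x=0$ for $x\in\Lambda$, and the other $q_x$ are rationals in $(0,1)$ that increase strictly with $x$. Only finitely many instances of basic inequalities hold on $T$. Choose $\xi>0$ in $O$ so small that those satisfied strictly by $h$ survive for all such $q_x$. Those satisfied with equality survive too. This is clear for non-negative coefficients. For $-x\ge a$, equality forces $x\in\Lambda$. If $h(x)-h(y)=k\in\NN$, then $x-y=k$, so both or neither of $x,y$ lie in $\Lambda$, and $q_x\ge q_y$.

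Finally, take an instance $\ell(\bar x)\ne\pi(a)$ over $T$ and collect the coefficients of equal arguments. If all arguments outside $\Lambda$ cancel, then $\pi(\ell(h'(\bar x)))=\ell(\bar x)$, so $\ell(h'(\bar x))\ne a$. Otherwise $\ell(h'(\bar x))=a$ confines the tuple $(q_x)_{x\notin\Lambda}$ to an affine hyperplane. The permitted tuples form a non-empty open set, so we can avoid these finitely many hyperplanes.\qed
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\Delta$ be a finite tame set of linear guards and $M$ a theory model.
\begin{enumerate}[\rm(a)]
\item There is an $I\in\cB$ such that every finite subset of $\DD$ is the domain of a partial $\Delta$-homomorphism from $I$ to $M$.
\item If $\DD=\QQ$ and $\Delta$ is strongly tame, there are an $I\in\cB$ and a bijective $\Delta$-homomorphism from $I$ to $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Replace each equation by its two inequalities. For (b), also replace each disequation $\ell\ne t$ by the two guards $\ell>t$ and $\ell<t$. The new set is tame, and a map that preserves it preserves the old one.

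Case (P). We may assume that the constants in gap guards are integers. Otherwise multiply all offsets by a common denominator $n$; a homomorphism $h$ for the new set gives $x\mapsto h(nx)/n$ for the old one. Let $A$ consist of $0$, the values in $M$ of the offsets and parameters of $\Delta$, and their negatives. Let $L$ bound the coefficient sums, and let $m$ be a common multiple of the moduli.

Take $(\pi_1,h_1)$ from Lemma~\ref{lem:inf}, using part (i) for (a) and part (ii) for (b). In case (a), $\pi_1$ maps $\ell(h_1(\bar x))-a$ to $\ell(\bar x)-\pi_1(a)$, and over $\ZZ$ it preserves residues modulo $m$. So $h_1$ also respects the disequations and the positive and negative congruences of $\Delta$. Over $\ZZ$, put $\pi=\pi_1$ and $h=h_1$. Over $\QQ$, apply Lemma~\ref{lem:fin} to $\pi_1(A)$. It yields $\pi_2$ and a map $h_2$, namely the finite map for (a) and the bijection for (b). Put $\pi=\pi_2\circ\pi_1$ and $h=h_1\circ h_2$.

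Define $I$ by $\alpha^I=\pi(\alpha^M)$ for the parameters of $\Delta$. Then $t^I=\pi(t^M)$ for every offset $t$ of $\Delta$. All inequalities of $\Delta$ are basic, so $h$ preserves $\Delta$.

Case (N). Substituting $-x$ for every variable $x$ leads to case (P). From the resulting map $h$ we obtain $x\mapsto-h(-x)$.

Case (R). We may assume that both forms of essential inequalities occur. The offsets $s'$ then differ by numbers; let $c$ be the largest. Write $r(x)=c-x$, evaluated in $I$ or $M$ as appropriate. Each essential inequality reads $x-r(y)\tge k$ or $r(x)-y\tge k$ with a number $k\ge0$. Call a pair $({\tge},k)$ relevant if it arises in this way or from a gap guard of $\Delta$. It suffices to find a map that commutes with $r$, preserves $x-y\tge k$ for all relevant pairs, and preserves the set $\Delta_0$ of guards in $\Delta$ that are neither essential inequalities nor gap guards.

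Over $\QQ$, let $d=c/2$ and $j=0$. Over $\ZZ$, let $d$ be a fresh parameter, interpreted in $M$ so that $c-2d$ has a value $j\in\{0,1\}$. Let $\Delta'$ consist of
\begin{itemize}
\item $x-y\tge k$ and $x+y\tge c+k$ for all relevant pairs;
\item the guards obtained from $\Delta_0$ by replacing any subset of the variables $x$ by $r(x)$;
\item $x\le d$, $x\ge d$, $x>d$, and, over $\ZZ$, the ground guard $c-2d\ne j$.
\end{itemize}
Case (P) applies to $\Delta'$ and yields $I$ and $h$. For (a), we take the domain of $h$ closed under $r$. We have $c-2d=j$ in $I$ as well; over $\ZZ$ this holds because the ground guard is false in $M$. So $h$ maps the upper half $U=\{\,x\mid2x\ge c\,\}$ of $I$ into the upper half of $M$. It maps the fixed point of $r$, if there is one, to the fixed point of $r$. Hence
\[
g(x)=h(x)\ \text{ for }x\in U,\qquad g(x)=r(h(r(x)))\ \text{ for }x\notin U
\]
commutes with $r$. For (b), $h$ maps $U$ onto the upper half of $M$, so $g$ is bijective.

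The second group of guards in $\Delta'$ ensures that $g$ preserves $\Delta_0$. Let $x-y\tge k$ for a relevant pair, so that $x\ge y$. If both or neither of $x,y$ lie in $U$, then $g(x)-g(y)$ equals $h(x)-h(y)$ or $h(r(y))-h(r(x))$, and the gap guard in $\Delta'$ applies. Otherwise $x\in U$ and $y\notin U$. Then $x+r(y)\tge c+k$ gives $g(x)-g(y)=h(x)+h(r(y))-c\tge k$.\qed
\end{proof}

\section{Linear Arithmetic}

For the converse we show that guards which are not tame can express a descent. It reaches any target in finitely many steps, but there is no bound on their number.

\begin{lemma}\label{lem:descent}
Let $\Gamma$ be a set of linear guards that contains the order guards and is not tame. Then there are an existentially quantified conjunction $R(x,y)$ of guards from $\Gamma$, applied to variables and numerals, values for its parameters, a function $f(x)=\lambda x+\mu$ with $\lambda,\mu\in\QQ$ and $\lambda>0$, a half-line $H\subseteq\DD$ with end point in $\DD$, and a positive $\varepsilon\in\DD$, such that
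\begin{enumerate}[\rm(i)]
\item $R(x,y)$ implies $y\ge f(x)$;
\item $x\in H$ and $y\ge x-\varepsilon$ imply $R(x,y)$;
\item if $\DD=\QQ$, then $y>f(x)$ implies $R(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each essential inequality $\ell\tge t$ of $\Gamma$ there are a formula $P$ of the required kind and an $e\in\NN$ such that $\ell\tge t+e$ implies $P$, and $P$ implies $\ell\tge t$. If the inequality belongs to $\Gamma$, this is trivial. If it stems from an equation, with $\ell=\sum b_ix_i$, take
\[
P\ =\ \exists\bar x'\,\bigl(\ell(\bar x')=t\ \land\ \textstyle\bigwedge_{b_i>0}x_i'\le x_i\ \land\ \bigwedge_{b_i<0}x_i\le x_i'\bigr).
\]
Over $\ZZ$, the bound $e$ exists because every large integer is a non-negative integer combination of the $|b_i|$. We can take $e=0$ over $\QQ$, and also when all $b_i$ are $\pm1$. Below, an inequality inside $R$ stands for its formula $P$.

As $\Gamma$ is not tame, either some essential inequality has coefficients of both signs, or there are both positive and negative ones and (R) fails. This leaves four cases.

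Case 1: $y-x\tge t$ is essential. Since $t$ is not a non-negative number, some parameter values make it negative. Take this inequality for $R$, with $f(x)=x+t$ and any $H$. Put $\varepsilon=1$ over $\ZZ$ and $\varepsilon=-t/2$ over $\QQ$.

Case 2: There are inequalities $y+z\tge s$ and $x+z\tle s'$ such that $s-s'$ is not a non-negative number. Quantifying $z$ in their conjunction gives a strict or non-strict inequality $y-x\tge s-s'$. Continue as in case~1.

In the other two cases we set all parameters to $0$.

Case 3: Some inequality has coefficients of both signs, and its linear form is not $y-x$. Keep one variable of each sign and substitute numerals for the others. This gives $ay-bx\tge d$ with $a,b>0$, which we take for $R$. Put $f(x)=(bx+d)/a$.

Case 4: There are a positive and a negative essential inequality, and the linear form of at least one is not $\pm(x+y)$. Keep two variables in each, substitute numerals for the others, and let
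\[
R(x,y)\ =\ \exists z\,(ay+bz\tge d\ \land\ a'x+b'z\tle d'),\qquad a,b,a',b'>0.
\]
Put $f(x)=\bigl(d-b(d'-a'x)/b'\bigr)/a$, which has slope $\lambda=ba'/(ab')$.

In cases 3 and 4, (i) and (iii) are immediate. Moreover, $y\ge f(x)+e'$ implies $R(x,y)$ for some constant $e'$ that does not depend on the substituted numerals. In case~4 over $\ZZ$, take $z=\lfloor(d'-e-a'x)/b'\rfloor$, where $e$ belongs to the second inequality. If some numeral was substituted, we can choose it so that $\mu\le-e'-1$. If none was, we can achieve $\lambda\ne1$. In case~3 this holds because $a\ne b$. In case~4, one inequality has two different coefficients, and exchanging its variables changes $\lambda$. In either situation $f(x)+e'\le x-1$ holds on some half-line $H$. This gives (ii) with $\varepsilon=1$.\qed
\end{proof}

We can now prove the classification for admissible sets.

\begin{theorem}\label{thm:linear}
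Let $\Gamma$ be a set of linear guards over $\ZZ$ or $\QQ$.
\begin{enumerate}[\rm(1)]
\item If $\Gamma$ is tame, the calculus refutes every $\cB$-unsatisfiable admissible $\Gamma$-set.
\item If $\Gamma$ contains the order guards and is not tame, then $\cB$-unsatisfiability of $\Gamma$-sets without BG-sorted FG operators is $\Pi^0_2$-complete. In particular, no sound and effective calculus refutes all unsatisfiable ones.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $N$ be admissible and not refuted. By Lemma~\ref{lem:weak} it has a weak model $(J,M)$. The set $\Delta_N$ is tame, since all its essential inequalities come from $\Gamma$. Take $I$ from Prop.~\ref{prop:transfer}(a). By first-order compactness, the pair $(J,M)$ has an elementary extension $(J^*,M^*)$ with a total $\Delta_N$-homomorphism from $I$ to $M^*$. By Lemma~\ref{lem:pull}, $N$ is $\cB$-satisfiable.

(2) Apply Lemma~\ref{lem:descent}, and let $\beta,\beta'$ be new parameters. Let $N$ consist of ground clauses that fix the parameters of $R$ and state $\beta,\beta'\in H$, together with
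\[
\op P(\beta),\qquad\op P(X)\land R(X,Y)\to\op P(Y),\qquad\neg\op P(\beta').
\]
This is an admissible $\Gamma$-set. In a standard model, property (ii) lets us descend from $\beta$ in steps of $\varepsilon$ within $H$ until one more step reaches $\beta'$. So $N$ is $\cB$-unsatisfiable.

On the other hand, $H$ is unbounded and $\lambda>0$. So for every $n$ there are $\beta,\beta'\in H$ with $\beta'<f^i(\beta)$ for all $i\le n$. By property (i), no $R$-path of length at most $n$ then leads from $\beta$ to $\beta'$. Compactness gives a theory model of the ground BG clauses in which there is no such path at all. Interpreting $\op P$ as the set of elements reachable from $\beta$ yields a weak model of $N$. Now apply Thm.~\ref{thm:optimal}.\qed
\end{proof}

By Lemma~\ref{lem:defs}, the completeness theorem of~\cite[Sect.~11]{BW} is the special case of (1) in which $\Gamma$ consists of gap guards and all BG-sorted FG terms are ground.

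\section{Linear Arithmetic without Sufficient Completeness}

We finally consider arbitrary $\Gamma$-sets. Over $\QQ$, the set $\Ax$ can be chosen finite: take the axioms of ordered fields, with FG operators for multiplication and inverse. The $\SB$-reduct of a model of these axioms and of $\GndTh(\cB)$ is a divisible ordered abelian group extending $\QQ$. By quantifier elimination it satisfies $\Th(\cA)$.

\begin{theorem}\label{thm:free}
Let $\Gamma$ be a set of linear guards.
\begin{enumerate}[\rm(1)]
\item If $\DD=\QQ$ and $\Gamma$ is strongly tame, the calculus refutes $N^{\Ax}$ for every $\cB$-unsatisfiable $\Gamma$-set $N$.
\item In all other cases, provided that $\Gamma$ contains the order guards, $\cB$-unsatisfiability of $\Gamma$-sets is $\Pi^1_1$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $N^{\Ax}$ is not refuted, $N$ has a junk-free weak model $(J,M)$ by Cor.~\ref{cor:ax}. The set $\Delta_N$ is strongly tame, as the equation $x=y$ contributes only gap guards. By Prop.~\ref{prop:transfer}(b) and Lemma~\ref{lem:pull}, $N$ is $\cB$-satisfiable.

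(2) The existence of a countable model with a standard reduct is a $\Sigma^1_1$ property, which gives the upper bound. For hardness we construct a $\Gamma$-set $N_\omega$ with two properties. In each of its models with a standard reduct, every element of sort $\mathit{nat}$ is the value of a numeral $\op s^n(\op o)$. And it has such a model in which $(\mathit{nat},\op o,\op s)$ is $\NN$ with zero and successor.

The set $N_\omega$ contains $u\approx\op o\lor u\approx\op s(\op{pr}(u))$. So an element $u_0$ that is not a numeral starts an infinite sequence with $u_n=\op s(u_{n+1})$. We exclude this with a FG operator $\op g$ from $\mathit{nat}$ to the BG sort. Over $\ZZ$, the clauses $0\le\op g(u)$ and $\op g(u)<\op g(\op s(u))$ suffice.

Over $\QQ$, replace the disequations of $\Gamma$ by equations and apply Lemma~\ref{lem:descent}. The formula $R$ may use an equation $\ell(x_1,\dots,x_k)=t$ for which $\Gamma$ has only the guard $\ell\ne t$. In that case, add the unit clause
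\[
\ell(x_1,\dots,x_{k-1},\op e(x_1,\dots,x_{k-1}))=t
\]
with a new FG operator $\op e$. Its literal is the complement of that guard. Then replace the equation in $R$ by the equivalent plain equation $x_k\approx\op e(x_1,\dots,x_{k-1})$.

By properties (i) and (ii), there is a rational $p$ with $f(p)<p$. The sequence $p_n=f^{-n}(p)$ increases strictly. Its limit $q$ is $\infty$ or the rational fixed point of $f$. Add ground clauses that fix the parameters of $R$, and
\[
p\le\op g(u),\qquad\op g(u)<q\ \ (\text{if }q\ne\infty),\qquad\neg R(\op g(\op s(u)),\op g(u)).
\]
By (i), these hold on $\NN$ with $\op g(n)=p_{2n}$. By (iii), the last clause implies $\op g(u)\le f(\op g(\op s(u)))$. For an infinite sequence as above, choose $n$ with $\op g(u_0)<p_n$. Then $\op g(u_n)\le f^n(\op g(u_0))<p$, a contradiction. So $N_\omega$ has both properties.

It is $\Pi^1_1$-complete to decide whether a primitive recursive binary relation on $\NN$ has no infinite path~\cite{Rogers}. Given such a relation, add to $N_\omega$ a program for its complement $\op{Out}$ and the clause $\neg\op{Out}(\op b(u),\op b(\op s(u)))$, with a new operator $\op b\colon\mathit{nat}\to\mathit{nat}$. An infinite path provides a model. Conversely, in a model with a standard reduct all values of $\op b$ are numerals, and they form an infinite path.\qed
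\end{proof}

\section{Conclusions}

For fragments given by a set of permitted background literals, hierarchic superposition is complete whenever any sound and effective calculus is. For linear literals over $\ZZ$ and $\QQ$ we have listed all such fragments that extend the one of Baumgartner and Waldmann. Tameness is a condition on single guards and pairs of guards, so a prover can check it easily. Over $\QQ$, strongly tame guards can be combined with arbitrary free functions into the background sort.

The explicit classification has two limits. Its lower bounds assume that the order guards are available, and it treats single linear literals. For guards given by arbitrary formulas of linear arithmetic, added as new BG predicates, Thm.~\ref{thm:optimal} still gives a dichotomy. We do not know whether one can decide on which side a given finite set of such guards lies.

\end{document}
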